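\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{Effective Rationality of Igusa's Local Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and polynomials $f_1,\dots,f_r\in\Z[x_1,\dots,x_n]$, not all
zero. Let $N_k$ be the number of their common zeros in $(\Z/p^k)^n$. These
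numbers are encoded by the Poincar\'e series and by Igusa's local zeta function
$$
N(T)=\sum_{k\geq 0}N_kp^{-nk}T^k,\qquad
Z(T)=\int_{\Z_p^n}T^{\min_i v(f_i(x))}\,dx ,
$$
where $v$ is the $p$-adic valuation. The two are related by
$(1-T)N(T)=1-TZ(T)$. By a theorem of Igusa (see \cite{igusa}), extended to
$r>1$ in \cite{meuser}, they are rational functions. Igusa's proof uses
resolution of singularities. A second proof, by cell decomposition, is due to
Denef \cite{denef84}.

Assume that the $f_i$ have degree at most $d$, where $d\geq 2$, and that their
coefficients have absolute value at most $H$. Rationality leads to two
quantitative problems.

\begin{description}
\item[Degree problem] For fixed $n$, bound the degrees of the numerator and
denominator of $Z(T)$ by a polynomial in $d$ and $\log H$.
\item[Computation problem] For fixed $n$, compute $Z(T)$ in time polynomial in
$p$, $d$, $r$ and $\log H$.
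\end{description}

It is natural to fix $n$, since otherwise computing $N_1$ is already
\#P-hard for $p=2$. For zeta functions of varieties over finite fields the
corresponding results are Bombieri's degree bound \cite{bombieri} and the
algorithm of Lauder and Wan \cite{lauder-wan}.

For one polynomial in one variable, both problems were solved by Dwivedi and
Saxena \cite{dw-sa}, following \cite{zuniga}. In several variables there are
formulas for special classes, such as polynomials which are nondegenerate for
their Newton polyhedron \cite{de-ho}. Robelle, Rojas and Zhu \cite{rrz} compute
the $N_k$ efficiently for curves $g_1(x_1)+g_2(x_2)=0$. The closest general
result is that of Chakrabarti and Saxena \cite{ch-sa}, who compute $Z(T)$ in
polynomial time when both $n$ and $d$ are fixed. As far as I know, the literature
contains no algorithm for $Z(T)$ which is polynomial in $d$, even for plane
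curves and a fixed prime.

Here both problems are solved for every $n$. Nothing is assumed about the
singularities of the $f_i$ or about their reduction modulo $p$.

\begin{thm}[Effective rationality]\label{deg.thm}
There is an effective absolute constant $C\in\N$ with the following property. Set
$B=d^{C^n}$. For every prime $p$, the function $Z(T)$ is a $\Q$-linear
combination of terms
$$
\frac{T^a}{\prod_{i=1}^n(1-p^{-\nu_i}T^{u_i})},
$$
with integers $0\leq a\leq B(1+\log_pH)$, $0\leq u_i\leq B$ and
$1\leq\nu_i\leq B$.

In particular, the denominator of $Z(T)$ has degree at most $nB^3$ and the
numerator has degree at most $nB^3+B(1+\log_pH)$.
\end{thm}

\begin{thm}[Computation in polynomial time]\label{alg.thm}
There is a deterministic algorithm which, given $p$ and $f_1,\dots,f_r$,
computes the rational function $Z(T)$ in
$$
p^{O(n^2)}\cdot d^{2^{O(n)}}\cdot (r\log_2 2H)^{O(n)}
$$
bit operations.
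\end{thm}

The running time is polynomial in $p$, as in \cite{lauder-wan, ch-sa}, but not
in $\log p$. Thus for $n=r=1$ the algorithm of \cite{dw-sa} remains faster.

\begin{exmp}
If $r=1$ and $f_1=p^a$ then $Z(T)=T^a$, so the linear dependence on $\log_pH$ in
(\ref{deg.thm}) is necessary. Next take the system
$$
x_1^d,\quad x_1-x_2^d,\quad\dots,\quad x_{n-1}-x_n^d
$$
and set $q=d^n$, $U=p^{1-n}T$. Here $N_k=p^{k-\lceil k/q\rceil}$ and
$$
N(T)=1+\frac{U+\dots+U^q}{p-U^q}.
$$
Hence $Z(T)$ has $d^n$ poles. I do not know whether (\ref{deg.thm}) holds with
$B=d^{n^{O(1)}}$.
\end{exmp}

Serre \cite{serre} considered the variant of $N(T)$ which counts only the
solutions that lift to $\Z_p$. It is also rational \cite{denef84}, but for this
series the degree problem has a negative answer.

\begin{thm}[Serre's series]\label{serre.thm}
For every $p$ there are plane curves over $\Z$ of arbitrarily large degree $d$,
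with $\log_pH\leq d^2$, whose Serre series has at least $\exp(\sqrt d)$ poles.
\end{thm}

Our proofs follow Jung's method \cite{jung}: first make the discriminant a
monomial, then expand the roots in fractional power series. Two obstacles stand
in the way of polynomial bounds.

The first is wild ramification. A $p$-adic algebraic function need not converge
up to the nearest zero of its discriminant. In one variable the loss was
bounded by Dwork and Robba \cite{dw-ro}, using differential equations; see also
\cite{bi-bo}. Section 2 proves a version of their estimate for fractional series
in several variables.

The second is that one cannot afford to make all the roots single valued at
once. For the product of the $y^\ell-x$ over the primes $\ell\leq m$, the degree
is less than $m^2$, while the common ramification index is exponential in $m$.
Binyamini and Novikov \cite{bi-no} overcome this difficulty over the complex
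numbers by treating each root on a cover of its own. We use the same idea. Over
$\Q_p$ the roots are usually not rational, so we work with the cluster of roots
nearest to a given point and, as in \cite{ax}, with its barycenter. This is the
subject of section 3.

Section 4 combines these tools into a monomialization theorem with polynomial
bounds, and section 5 deduces (\ref{deg.thm}). In section 6 we compute enough
coefficients of $Z(T)$ to determine it, using sample points in the manner of
Collins's cylindrical decomposition \cite{collins}. Section 7 proves
(\ref{serre.thm}).

\medskip

One could also try to follow Igusa's proof. For plane curves, the denominator
can be controlled by the classical embedded resolution. In higher dimensions the
general bounds for resolution in \cite{bgmw} are far from polynomial. For the
numerator, Denef \cite{denef87} shows that its degree does not exceed that of the
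denominator for almost all $p$ (when $r=1$). Theorem \ref{deg.thm} covers the
remaining primes as well.

\section{Convergence of fractional power series}

All constants implied by $O(\ )$ are absolute and effective, unless stated
otherwise. We normalize $v(p)=1$ and $|a|=p^{-v(a)}$ on $\bar\Q_p$.

\begin{defn}\label{mon.def}
For $m\geq 0$ let $R=\Q_p\langle z_1,\dots,z_m\rangle$ be the ring of power
series whose coefficients tend to $0$. Let $\tilde R$ be the union of the rings
$K\langle z_1^{1/E},\dots,z_m^{1/E}\rangle$ over all $E\geq 1$ and all finite
extensions $K/\Q_p$. The Gauss norm $\norm{\ }$ is the maximum of the absolute
values of the coefficients.

An element of $\tilde R$ is called {\it monomial} if it has the form
$$
cz^u(1+\eps),\qquad c\in\bar\Q_p^*,\quad \eps(0)=0,\quad \norm{\eps}<1.
$$
We call $cz^u$ its {\it leading term}. The units are the monomial elements with
$u=0$. Since the variables of a Tate algebra are prime, every divisor of a
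monomial element is monomial. If a monomial element lies in $R$, then
$c\in\Q_p$, $u\in\N^m$ and $\eps\in R$.
\end{defn}

\begin{thm}[Abhyankar--Jung; see \cite{pa-ro}]\label{aj.thm}
Let $k$ be an algebraically closed field of characteristic $0$ and
$P\in k[[z_1,\dots,z_m]][y]$ a monic polynomial whose discriminant is $z^u$
times a unit. Then the roots of $P$ lie in $k[[z_1^{1/E},\dots,z_m^{1/E}]]$ for
some $E$.\qed
\end{thm}

\begin{say}\label{orbit.say}
Let $\Gamma$ be the group which multiplies each $z_i^{1/E}$ by an $E$-th root of
unity. It is abelian. Hence, if the orbit of a series has $e$ elements, then the
series is fixed by all $e$-th powers in $\Gamma$, and its exponents lie in
$\frac1e\Z^m$. In particular, each root in (\ref{aj.thm}) has its exponents in
$\frac1e\Z^m$ for some $e\leq\deg P$.
\end{say}

The next lemma combines two classical properties of the different.

\begin{lem}\label{der.lem}
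Let $K$ be a complete discretely valued field of characteristic $0$ with
uniformizer $p$, and $\partial$ a derivation of $K$ with
$\partial\OO_K\subset\OO_K$. If $L/K$ has degree $l$, then the extension of
$pl\,\partial$ to $L$ maps $\OO_L$ into itself.
\end{lem}

Proof. Let $\lambda$ generate the inverse different. The element $1/(pl)$ has
trace $1/p$, so it is not in $\lambda\OO_L$. Thus $pl\in\lambda^{-1}\OO_L$.

Take dual bases $\omega_i,\omega_i^*$ of $\OO_L$ for the perfect pairing
$\Tr(\lambda xy)$. For $b\in\OO_L$ we have
$\Tr(b)=\sum_i\Tr(\lambda b\omega_i\omega_i^*)$, so
$\sum_i\omega_i\omega_i^*=\lambda^{-1}$. Also
$$
\sum_i b\omega_i\otimes\omega_i^*=\sum_i\omega_i\otimes b\omega_i^*
\quad\mbox{in }\OO_L\otimes_{\OO_K}\OO_L,
$$
since under the pairing both sides represent multiplication by $b$. Now
$\partial$ induces an $\OO_K$-linear derivation $\theta:\OO_L\to L/\OO_L$.
Applying $x\otimes y\mapsto y\theta(x)$ to the displayed identity gives
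$\lambda^{-1}\theta(b)=0$.\qed

\begin{defn}\label{prep.def}
Fix an integer $D\geq 2$ and set $\mu=1+\lfloor\log_pD\rfloor$. Let $P\in R[y]$
have degree between $2$ and $D$ and leading coefficient in $\Q_p^*$. We say that
$P$ is {\it prepared} if its roots $\alpha_j$ lie in $\tilde R$ and, for
$i\neq j$,
$$
\alpha_i-\alpha_j=c_{ij}z^{u_{ij}}(1+\eps_{ij}),\qquad
c_{ij}\neq 0,\quad\eps_{ij}(0)=0,\quad\norm{\eps_{ij}}<p^{-\mu}.
$$
This property is preserved by substitutions $z_i\mapsto\lambda_iz_i^e$ with
$0\neq\lambda_i\in\Z_p$ and $e\geq1$.
\end{defn}

\begin{prop}\label{prep.prop}
Let $P\in R[y]$ have degree between $2$ and $D$, leading coefficient in $\Q_p^*$
and monomial discriminant.
\begin{enumerate}
\item $P(p^Mz,y)$ is prepared for $M=(2\mu+2)D^2$.
\item If the discriminant is a unit, then $P(p^Mz,y)$ is prepared for
$M=2\mu+2$, and its roots have only integral exponents.
\end{enumerate}
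\end{prop}

Proof. After rescaling $y$ we may assume that $P$ is monic with coefficients of
norm at most $1$. By (\ref{aj.thm}) its roots are formal fractional series over
$\bar\Q_p$. In case (2) they are ordinary power series, by Hensel's lemma. The
Galois group of $\Q_p$ permutes the roots, so their coefficients lie in a finite
extension of $\Q_p$.

Set $\tau=D^2$ in case (1) and $\tau=1$ in case (2). Let $\Sigma_i$ be the set of
nonnegative rationals congruent modulo $\Z$ to an exponent of $z_i$ in some root.
By (\ref{orbit.say}), $\Sigma_i$ consists of at most $\tau$ classes, and its
elements have denominators at most $D$.

Put $\partial_i=z_i\,\partial/\partial z_i$. For
$\kappa\in\Sigma_1\times\dots\times\Sigma_m$ define
$$
\Lambda=\prod_i\prod_{\sigma\in\Sigma_i,\ \sigma<\kappa_i}
p^\mu(\partial_i-\sigma),\qquad
\lambda=\prod_i\prod_{\sigma\in\Sigma_i,\ \sigma<\kappa_i}
p^\mu(\kappa_i-\sigma).
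$$
Let $a_j$ be the coefficient of $z^\kappa$ in $\alpha_j$. The operator $\Lambda$
kills every term of $\alpha_j$ which is not divisible by $z^\kappa$. Thus
$\Lambda\alpha_j$ is $z^\kappa$ times a series with constant term $\lambda a_j$.

We claim that $|\lambda a_j|\leq 1$. The algebra $A=R'[y]/(P)$ is \'etale over
$R'=R[1/(z_1\cdots z_m)]$. So the $\partial_i$ extend uniquely to $A$, compatibly
with the maps $y\mapsto\alpha_j$. The characteristic polynomial of
$\Lambda y\in A$ is therefore
$$
\chi(X)=\prod_j(X-\Lambda\alpha_j)\in R'[X].
$$
Let $K$ be the completion of the fraction field of $R$ for the Gauss norm. Then
$\partial_i\OO_K\subset\OO_K$, and $A\otimes K$ is a product of fields of degree
at most $D$ over $K$. By (\ref{der.lem}), and since $p^\mu\sigma\in\Z_p$, each
factor of $\Lambda$ preserves their rings of integers. Hence $\Lambda y$ is
integral over $\OO_K$, and the coefficients of $\chi$ have Gauss norm at most
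$1$. In the $k$-th elementary symmetric function of the $\Lambda\alpha_j$, the
coefficient of $z^{k\kappa}$ is the $k$-th elementary symmetric function of the
$\lambda a_j$. So the latter functions lie in $\Z_p$, which proves the claim.

Next we bound $v(\lambda)$. A class of $\Sigma_i$ contributes $N\leq\kappa_i+1$
factors. If $N>0$, the corresponding numbers $\kappa_i-\sigma$ are $(s+qk)/q$ for
$0\leq k<N$, where $0<s\leq q\leq D^2$ and $s,q$ are coprime. If $p\mid q$, their
valuations are negative. Otherwise at most $N/p^l+1$ of the numerators are
divisible by $p^l$, so the valuations add up to at most $N+\log_2(qN)$. With
$|\kappa|=\sum\kappa_i$ we get
$$
v(a_j)\geq-v(\lambda)\geq-\tau(\mu+1)|\kappa|-O\bigl(\log(2+|\kappa|)\bigr),
$$
where the implied constant depends on $m$ and $D$.

Consequently the roots lie in $\tilde R$ after the substitution
$z\mapsto p^{\tau(\mu+1)+1}z$. Their differences divide the discriminant, so they
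have the form $c_{ij}z^{u_{ij}}(1+\eps_{ij})$ with $\eps_{ij}(0)=0$ and
$\norm{\eps_{ij}}<1$. By (\ref{orbit.say}), every term of $\eps_{ij}$ has total
degree at least $1/\tau$. A further substitution $z\mapsto p^{\tau\mu}z$ gives
$\norm{\eps_{ij}}<p^{-\mu}$. Finally, $\tau(2\mu+1)+1\leq M$.\qed

\section{Clusters of roots}

In this section $P$ is a prepared polynomial. To evaluate its roots at
$z\in\Z_p^m$ we choose $E$-th roots of the coordinates; another choice changes
the numbering by an element of $\Gamma$. We only use points at which the
discriminant is nonzero.

\begin{lem}\label{comp.lem}
Let $w=\alpha_i-\alpha_j$ and $w'=\alpha_i-\alpha_k$, where $j,k\neq i$. After
interchanging them if necessary, $w/w'$ lies in $\tilde R$ and
$$
w/w'=a+\eta,\qquad a\in\bar\Q_p,\quad |a|\leq 1,\quad \eta(0)=0,\quad
\norm{\eta}<p^{-\mu}.
$$
In particular, the order relation between $|w(z)|$ and $|w'(z)|$ is independent
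of the point $z$, and the formula holds whenever $|w(z)|\leq|w'(z)|$.
\end{lem}

Proof. We may assume $j\neq k$. Let $u,u',u''$ be the leading exponents of $w$,
$w'$ and $w'-w=\alpha_j-\alpha_k$. If $u,u'$ were incomparable in the
componentwise order, both would occur in $w'-w$, so $u''\leq u$ and $u''\leq u'$.
But $u''$ occurs in $w$ or $w'$, so $u''\geq u$ or $u''\geq u'$, a contradiction.

If $u=u'$, divide by the difference with the larger leading coefficient. If
$u\geq u'$ and $u\neq u'$, then $w'-w$ and $w'$ have the same leading term. By
(\ref{prep.def}), $(w'-w)/w'$ differs from $1$ by an element of norm less than
$p^{-\mu}$, and the formula holds with $a=0$.\qed

\begin{defn}\label{clus.def}
A {\it cluster} is a set of indices of the form
$$
S=\{j:|\alpha_j-\alpha_i|\leq|\alpha_k-\alpha_i|\},
$$
where $k=i$ is allowed. By (\ref{comp.lem}) this notion is independent of the
point. Two clusters are nested or disjoint, and $\Gamma$ permutes the clusters.

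Assume that $S$ is {\it proper}, that is, it omits some index. Fix $i\in S$. Let
$cz^u$ be the leading term of a largest difference $\alpha_j-\alpha_i$ with
$j\in S$. Let $c'z^{u'}$ be that of a smallest one with $j\notin S$. If
$S=\{i\}$, set $c=0$ and $u=u'$. By (\ref{comp.lem}),
\begin{equation}\tag{\ref{clus.def}.1}
u\geq u',\qquad |c|<|c'|,\qquad\mbox{and}\quad
p^\mu|c|<|c'|\ \mbox{ if }u\neq u'.
\end{equation}
Put
$$
P_S=\prod_{j\in S}(y-\alpha_j),\qquad
\beta=\beta_S=\frac1{\#S}\sum_{j\in S}\alpha_j.
$$
If $\#S\geq2$, then (\ref{comp.lem}) and $|1/\#S|\leq p^\mu$ give, for $j\in S$,
\begin{equation}\tag{\ref{clus.def}.2}
\alpha_j-\beta=z^u(\theta_j+\eta_j),\qquad
\theta_j\in\bar\Q_p,\quad|\theta_j|\leq p^\mu|c|,\quad\norm{\eta_j}<|c|.
\end{equation}

For $y\in\Q_p$, the indices of the roots nearest to $y$ form a cluster. By the
ultrametric inequality, this cluster is $S$ if and only if
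\begin{equation}\tag{\ref{clus.def}.3}
|cz^u|\leq|y-\alpha_j(z)|<|c'z^{u'}|\qquad\mbox{for all }j\in S.
\end{equation}
If $P_S$ has only integral exponents, the condition is independent of the choice
of $E$-th roots. In that case we write $W_S$ for the set of
$(z,y)\in\Z_p^m\times\Q_p$ which satisfy it.
\end{defn}

\begin{lem}\label{rat.lem}
If $P_S$ has only integral exponents and $W_S\neq\emptyset$, then $\beta\in R$.
\end{lem}

Proof. Let $\sigma$ in the Galois group of $\Q_p$ act on coefficients. It
permutes the roots, so $\sigma(P_S)=P_{S'}$ for some set $S'$. Take
$(z,y_0)\in W_S$. The roots of $P(z,y)\in\Q_p[y]$ nearest to $y_0$ are permuted
by $\sigma$. Thus
$$
P_{S'}(z,y)=\sigma(P_S(z,y))=P_S(z,y).
$$
The $\alpha_j(z)$ are distinct, so $S'=S$. Hence $P_S\in R[y]$.\qed

\begin{prop}\label{piece.prop}
Let $S$ be a proper cluster such that $P_S$ has only integral exponents,
$u,u'\in\Z^m$ and $W_S\neq\emptyset$. Up to sets of measure zero, $W_S$ is the
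disjoint union of the images of finitely many maps $\psi$ defined on
$\Z_p^{m+1}$, each of one of the forms
\begin{enumerate}
\item[(a)] $\psi(z,\xi)=(z,\ \beta(z)+z^u(\theta+p^k\xi))$,
\item[(b)] $\psi(z,\xi)=(\tilde z,\ \beta(\tilde z)+p^k\tilde z^\kappa\xi)$.
\end{enumerate}
Here $\theta\in\Q_p$, $k\in\Z$, $\kappa\in\N^m$, $\kappa\leq u$, and $\tilde z$
is obtained from $z$ by replacing one coordinate $z_l$ with $p\xi z_l$. Moreover,
\begin{enumerate}
\item $(y-\alpha_j)\circ\psi$ is monomial for every root $\alpha_j$, and
\item if $(z,\xi)$ has nonzero coordinates, then $\psi(z,\xi)\in W_S$, and at
this point
$$
\max_j v(y-\alpha_j)\leq 1+v(\xi)+\max_{j\neq j'}v(\alpha_j-\alpha_{j'}).
$$
\end{enumerate}
\end{prop}

Proof. We shall check for each $\psi$ that the pull-back of $y-\alpha_j$ is
monomial for $j\in S$, and that the pull-back of
\begin{equation}\tag{$*$}
(y-\alpha_i)/(c'z^{u'})
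\end{equation}
is a fractional power series of norm less than $1$. This implies (1). Indeed, for
$j\notin S$ the quotient $c'z^{u'}/(\alpha_i-\alpha_j)$ lies in $\tilde R$ and has
norm at most $1$, and
$$
y-\alpha_j=(\alpha_i-\alpha_j)
\Bigl(1+\frac{y-\alpha_i}{\alpha_i-\alpha_j}\Bigr).
$$
When $\#S\geq2$, the inequality in (2) follows from (\ref{clus.def}.3).

By (\ref{rat.lem}), $y-\beta(z)\in\Q_p$. Let $k_0=\lfloor v(c')\rfloor+1$. Then
$|y-\beta|<|c'z^{u'}|$ if and only if $y-\beta\in p^{k_0}z^{u'}\Z_p$.

{\it Case 1: $S=\{i\}$.} Here $\beta=\alpha_i$. The single map (a) with
$\theta=0$ and $k=k_0$ has all the required properties.

{\it Case 2: $\#S\geq 2$ and $u=u'$.} By (\ref{clus.def}.2--3), the function
$(y-\beta)/z^u$ is bounded on $W_S$. Cover its range by finitely many disjoint
discs $\theta+p^k\Z_p$ with $|p^k|<|c|$. For the corresponding map (a) and for
$j\in S$,
$$
y-\alpha_j=z^u\bigl((\theta-\theta_j)+(p^k\xi-\eta_j)\bigr),\qquad
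\norm{p^k\xi-\eta_j}<|c|.
$$
Keep the discs for which $|c|\leq|\theta-\theta_j|<|c'|$ for all $j\in S$. On
these, (\ref{clus.def}.3) holds, the $y-\alpha_j$ with $j\in S$ are monomial, and
$(*)$ has norm less than $1$. On the other discs (\ref{clus.def}.3) fails at
every point.

{\it Case 3: $u\neq u'$.} By (\ref{clus.def}.1--3), we have
$y-\beta\in p^{k_0}z^{u'}\Z_p$ on $W_S$. Choose a chain of monomials from
$z^{u'}$ to $z^u$ in which each step multiplies by one variable. It divides this
region into the part where $y-\beta\in p^{k_0}z^u\Z_p$ and the parts
$$
|p^{k_0}z^\kappa z_l|<|y-\beta|\leq|p^{k_0}z^\kappa|,
$$
one for each step $z^\kappa\mapsto z^\kappa z_l$.

The first part is treated as in Case 2, by cutting $p^{k_0}\Z_p$ into discs. Now
$|\theta-\theta_j|<|c'|$ holds automatically. So a disc is discarded only when
the left inequality of (\ref{clus.def}.3) fails at all of its points.

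Each of the other parts is parametrized by a map (b) with $k=k_0$. For $j\in S$,
the pull-back of $(\alpha_j-\beta)/(y-\beta)$ is a fractional power series,
since $z^\kappa z_l$ divides $z^u$ and $\tilde z_l=p\xi z_l$. Its norm is at most
$$
p^{k_0-1}p^\mu|c|\leq p^\mu|c|/|c'|<1.
$$
So $y-\alpha_j$ is monomial, with the same leading term as $y-\beta$. Also $(*)$
has norm at most $|p^{k_0}/c'|<1$. Thus the roots in $S$ are equidistant from
$y$ and the other roots are farther away. This shows that the part lies in
$W_S$.\qed

\begin{cor}\label{unit.cor}
Assume that the discriminant of $P$ is a unit and that the roots have only
integral exponents. Let $S$ be a proper cluster with $W_S\neq\emptyset$. There is
a compact open set $\Theta_S\subset\Q_p$ such that
$$
W_S=\{(z,\beta_S(z)+\theta):z\in\Z_p^m,\ \theta\in\Theta_S\},
$$
and $P(z,\beta_S(z)+\theta)$ is a unit of $R$ for every nonzero
$\theta\in\Theta_S$.
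\end{cor}

Proof. All the differences of roots are units, so $u=u'=0$. The assertions are
contained in Cases 1 and 2 above.\qed

\begin{say}\label{dom.say}
Suppose that $0$ and $1/p$ are roots of $P$. By (\ref{comp.lem}), the set
$S_0=\{j:|\alpha_j|<p\}$ is independent of the point, and it is
$\Gamma$-invariant. A number $y\in\Q_p$ lies in $\Z_p$ if and only if its nearest
cluster is contained in $S_0$. Indeed, if $|y|\leq1$, then the nearest roots are
within distance $|y|$ of $y$. If $|y|\geq p$, then $1/p$ is at least as close to
$y$ as any root in $S_0$. Note that every cluster contained in $S_0$ is proper.
\end{say}

\section{Monomialization with polynomial bounds}

\begin{notation}\label{F.not}
For an integer polynomial $G$, let $\ell(G)$ be the sum of the ordinary absolute
values of its coefficients. Fix a nonzero $F\in\Z[x_1,\dots,x_n]$ of degree at
most $\delta$, where $\delta\geq2$, and set $h=1+\log_p\ell(F)$.
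\end{notation}

\begin{lem}\label{proj.lem}
There is an integer $D=\delta^{2^{O(n)}}$, with $D\geq n+1$, for which the
following holds. After a change of coordinates in $GL_n(\Z)$, there are
polynomials $P_j\in\Z[x_1,\dots,x_j]$ for $0\leq j\leq n$, with $P_0=1$, and
nonzero integers $c_j$ such that:
\begin{enumerate}
\item For $j\geq1$, as a polynomial in $x_j$, $P_j$ has a constant leading
coefficient $g_j$ and a nonzero discriminant $\Delta_j$. It is divisible by
$x_j(px_j-1)$.
\item $\Delta_{j+1}$ divides $c_jP_j^D$ in $\Z[x_1,\dots,x_j]$, where
$\Delta_{n+1}=F$.
\item $\deg P_j\leq D$, $\log_p\ell(P_j)\leq Dh$ and $\log_p\ell(c_j)\leq Dh$.
\end{enumerate}
These data can be computed in $D^{O(n)}(h\log_2 p)^{O(1)}$ bit operations.
\end{lem}

Proof. We use descending induction on $j$. Given $\Delta_{j+1}$ with $j\geq1$,
substitute $x_i\mapsto x_i+\lambda_ix_j$ for $i<j$. Choose integers
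$0\leq\lambda_i\leq\deg\Delta_{j+1}$ so that the degree of $\Delta_{j+1}$ in
$x_j$ becomes its total degree. This preserves (1) and (2) for the polynomials
already constructed. Let $P_j$ be the primitive squarefree part of
$x_j(px_j-1)\Delta_{j+1}$, and let $c_j$ be the content of $\Delta_{j+1}$. At the
end set $c_0=\Delta_1$.

We have $\deg P_n\leq\delta+2$ and $\deg P_{j-1}\leq(\deg P_j)^2$. So all degrees
are at most $\delta'=(\delta+2)^{2^n}$. A factor $G'$ of a nonzero integer
polynomial $G$ satisfies $\ell(G')\leq2^{n\deg G}\ell(G)$, by \cite{mahler}. Each
of our operations therefore multiplies a bound for $1+\log_p\ell$ by at most
$(n\delta')^{O(1)}$. This gives (3). The computation consists of substitutions,
greatest common divisors and resultants of dense polynomials.\qed

\begin{defn}
An {\it atlas} of $\Z_p^j$ is a finite family of triples $(\phi,w,b)$, where
$\phi\in\Q_p\langle z_1,\dots,z_j\rangle^j$ maps $\Z_p^j$ into itself,
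$w\in\Q_{>0}$ and $b\in\N^j$, such that
$$
\int_{\Z_p^j}\Phi(x)\,dx=\sum_{(\phi,w,b)}
w\int_{\Z_p^j}\Phi(\phi(z))\,|z^b|\,dz
$$
for every Borel function $\Phi\geq0$. The triples are called {\it charts}.
\end{defn}

The next theorem is our main technical result. It says nothing about the number
of charts, since no such bound is needed.

\begin{thm}[Effective monomialization]\label{mon.thm}
There is a number $B'=\delta^{2^{O(n)}}$ and an atlas of $\Z_p^n$ such that, in
every chart, $F\circ\phi$ is monomial,
$$
v(F(\phi(z)))=a+\sum_iu_iv(z_i)\qquad\mbox{for }z\in\Z_p^n,
$$
and $0\leq a\leq B'h$, $u_i\leq B'$, $b_i\leq B'$.
\end{thm}

Proof. Use the coordinates and polynomials of (\ref{proj.lem}). Write
$h(z)=h+\sum_iv(z_i)$. By induction on $j$ we construct an atlas of $\Z_p^j$ in
whose charts $P_j\circ\phi$ is monomial and
\begin{equation}\tag{\ref{mon.thm}.1}
v(P_j(\phi(z)))\leq B_jh(z),\qquad b_i\leq B_j,
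\end{equation}
where $B_0=1$ and $B_j=D^{O(1)}B_{j-1}$. The case $j=0$ is trivial.

Let $m=j-1$ and take a chart $(\phi,w,b)$ of $\Z_p^m$. Set
$P(z,y)=P_j(\phi(z),y)$. By (\ref{proj.lem}.2--3), its discriminant
$\Delta=\Delta_j\circ\phi$ is monomial and
\begin{equation}\tag{\ref{mon.thm}.2}
v(\Delta(z))\leq2DB_mh(z).
\end{equation}
By Fubini's theorem, it is enough to decompose the measure $|z^b|\,dz\,dy$ on
$\Z_p^m\times\Z_p$.

{\it Step 1: preparation.} Let $M=(2\mu+2)D^2$. Partition $\Z_p$ into $p^M\Z_p$
and finitely many discs $s+p^{v(s)+1+M}\Z_p$ with $v(s)<M$. Do this in each
variable $z_i$. Every resulting box is parametrized in two stages. First we
substitute $z_i\mapsto s_i+p^{v(s_i)+1}z_i$ for some of the variables, which keeps
$\Delta$ monomial. Then we substitute $z\mapsto p^Mz$. By (\ref{prep.prop}.1),
$P$ becomes prepared. The density of the measure is still a positive rational
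multiple of some $|z^b|$.

{\it Step 2: one orbit of clusters at a time.} Work on one box. The
$\Gamma$-orbit of the cluster nearest to $y$ is independent of the choice of
$E$-th roots. By (\ref{dom.say}), outside the zero set of $\Delta$, this divides
$\Z_p^m\times\Z_p$ into open sets $W_\Omega$. They are indexed by the orbits
$\Omega$ of clusters contained in $S_0$.

Fix $\Omega$. Its members have the same cardinality, hence are disjoint, so
$\#\Omega\leq D$. By (\ref{orbit.say}), the exponents of the $P_S$ with
$S\in\Omega$ have common denominator $\#\Omega$. The vectors $u,u'$ are the same
for all $S\in\Omega$. They come from at most three roots, so they have a common
denominator at most $D^3$. Hence one integer $e\leq D^4$ clears all these
denominators.

Let $\lambda$ run through representatives of $\Q_p^*/(\Q_p^*)^e$ with
$0\leq v(\lambda)<e$, and let $\omega$ be the number of $e$-th roots of unity in
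$\Q_p$. Then
$$
\int_{\Z_p}\Phi(z)\,dz=\sum_\lambda\frac{|e\lambda|}{\omega}
\int_{\Z_p}\Phi(\lambda z^e)\,|z|^{e-1}dz.
$$
Apply this formula in each variable $z_i$ to the integral over $W_\Omega$. Under
a substitution $z_i\mapsto\lambda_iz_i^e$, the polynomial $P$ remains prepared,
and $W_\Omega$ pulls back to the disjoint union of the $W_S$ with $S\in\Omega$.
Each nonempty $W_S$ now satisfies the hypotheses of (\ref{piece.prop}). The
integer $e$ depends on $\Omega$; a common multiple for all orbits could be too
large.

{\it Step 3: the last variable.} Parametrize these $W_S$ by the maps $\psi$ of
(\ref{piece.prop}). They are injective where the coordinates are nonzero. The
absolute values of their Jacobians are $|p^kz^u|$ in case (a) and
$|p^{k+1}\tilde z^\kappa\xi|$ in case (b). Composing all the substitutions with
$(z,y)\mapsto(\phi(z),y)$ gives an atlas of $\Z_p^j$. By (\ref{piece.prop}.1),
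$P_j$ is monomial in each of its charts.

{\it Step 4: the bounds.} Let $z'$ be a point with nonzero coordinates in a new
chart, and let $(z,y)$ be the corresponding point before Step 1. The three
substitutions give
$$
\sum_iv(z_i)\leq mM+me+e\Bigl(1+\sum_iv(z'_i)\Bigr).
$$
Since $m$, $M$ and $e$ are at most $D^{O(1)}$, we get $h(z)\leq D^{O(1)}h(z')$.

The polynomial $P(z,\cdot)$ has coefficients in $\Z_p$, so the $g_j\alpha_i$ are
integral. If $k$ is its degree, then
$$
\prod_{i<i'}(g_j\alpha_i-g_j\alpha_{i'})^2=g_j^{(k-1)(k-2)}\Delta(z).
$$
Thus every difference of roots has valuation at most $v(\Delta(z))+D^2v(g_j)$.
Using (\ref{piece.prop}.2), (\ref{mon.thm}.2) and $v(g_j)\leq Dh$, we obtain
\begin{align*}
v(P(z,y))&\leq v(g_j)+D\bigl(1+v(\xi)+v(\Delta(z))+D^2v(g_j)\bigr)\\
&\leq D^{O(1)}B_mh(z').
\end{align*}

After Step 2 the exponents of the density are at most $e(B_m+1)$. The entries of
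$u$ are bounded by the leading exponents of the discriminant, hence by $2eDB_m$.
Step 3 multiplies the density by a divisor of $z^u$. In case (b) it also gives
$\xi$ an exponent one larger than that of $z_l$. So all the new exponents are at
most $D^{O(1)}B_m$. This proves (\ref{mon.thm}.1) for $j$.

Finally, $F$ divides $c_nP_n^D$. So $F\circ\phi$ is monomial and
$0\leq v(F(\phi(z)))\leq2DB_nh(z)$. We can take $B'=2DB_n=D^{O(n)}$.\qed

\section{Effective rationality}

\begin{say}[Reduction to one polynomial]\label{one.say}
By Nakayama's lemma, the $\Z_{(p)}$-module spanned by the $f_i$ has a basis
consisting of some of the $f_i$. Such a basis is found in polynomial time by
linear algebra, and it gives the same function $\min_iv(f_i(x))$. So we may assume
that $r\leq(d+1)^n$. After adding zero polynomials, $r$ is a power of $2$ and
$r\leq2(d+1)^n$.

Choose $0\leq s<p$ such that $X^2+X+s$ is irreducible modulo $p$. The form
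$q(X,Y)=X^2+XY+sY^2$ satisfies
$$
v(q(X,Y))=2\min(v(X),v(Y))\quad\mbox{on }\Q_p^2.
$$
Combining the $f_i$ in pairs by $q$, and repeating, gives a nonzero integer
polynomial $F$ with
$$
v(F(x))=r\min_iv(f_i(x))\quad\mbox{on }\Z_p^n.
$$
We have $\deg F\leq rd$ and $\ell(F)\leq((p+1)(d+1)^nH)^r$. In the notation of
(\ref{F.not}), we may take $\delta=d^{O(n)}$, and
$h\leq d^{O(n)}(1+\log_pH)$.
\end{say}

\begin{say}[Proof of (\ref{deg.thm})]\label{deg.pf}
Apply (\ref{mon.thm}) to $F$. The finite values of $v(F)$ are divisible by $r$,
so in every chart $r$ divides $a$ and the $u_i$. For $0<T<1$ we obtain
\begin{align*}
Z(T)&=\sum_{(\phi,w,b)}w\,T^{a/r}\prod_{i=1}^n
\int_{\Z_p}T^{u_iv(z_i)/r}|z_i|^{b_i}dz_i\\
&=\sum_{(\phi,w,b)}w\,T^{a/r}\prod_{i=1}^n
\frac{1-p^{-1}}{1-p^{-b_i-1}T^{u_i/r}}.
\end{align*}
The bounds in (\ref{mon.thm}) and (\ref{one.say}) give the first assertion, for a
suitable $C$. All the terms have the common denominator
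$$
Q(T)=\prod_{u=1}^B\prod_{\nu=1}^B(1-p^{-\nu}T^u)^n,
$$
whose degree is at most $nB^3$. This gives the second assertion.\qed
\end{say}

\section{Computation of the zeta function}

By (\ref{deg.thm}), it remains to compute polynomially many coefficients of
$Z(T)$. The algorithm uses only the polynomials $P_j$; it does not construct an
atlas.

\begin{notation}
Keep the notation of (\ref{F.not}) and (\ref{proj.lem}), and set $M_0=2\mu+2$.
Note that $p^{M_0}\leq p^4D^2$. Fix $k\geq1$. Let $I_n$ be the characteristic
function of $\{x\in\Q_p^n:v(F(x))\geq k\}$. For $j<n$ define
$$
I_j(x)=\int_{\Z_p}I_{j+1}(x,y)\,dy,\qquad x\in\Q_p^j.
$$
Then $0\leq I_j\leq1$, and $I_0$ is the measure of
$\{x\in\Z_p^n:v(F(x))\geq k\}$.
\end{notation}

\begin{lem}\label{const.lem}
Let $\gamma\in\Q_p\langle t\rangle^j$ be such that $P_j\circ\gamma$ is a unit of
$\Q_p\langle t\rangle$. Then $I_j(\gamma(t))$ is constant for
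$t\in p^{(n-j)M_0}\Z_p$.
\end{lem}

Proof. We use descending induction on $j$. If $j=n$, then $F\circ\gamma$ is a
unit, so its valuation is constant.

If $j<n$, then $P(t,y)=P_{j+1}(\gamma(t),y)$ has unit discriminant. Replace $t$
by $p^{M_0}t$. By (\ref{prep.prop}.2), we can apply (\ref{unit.cor}). Together
with (\ref{dom.say}), it gives
$$
I_j(\gamma(t))=\sum_{S\subset S_0,\ W_S\neq\emptyset}\
\int_{\Theta_S}I_{j+1}\bigl(\gamma(t),\beta_S(t)+\theta\bigr)\,d\theta
$$
for every $t\in\Z_p$. For $\theta\neq0$, the polynomial $P_{j+1}$ is a unit along
the curve $(\gamma,\beta_S+\theta)$. By induction, the integrand is constant for
$t\in p^{(n-j-1)M_0}\Z_p$.\qed

\begin{prop}\label{count.prop}
$I_0$ can be computed exactly in $(pD)^{O(n^2)}k^{O(n)}h^{O(1)}$ bit operations.
\end{prop}

Proof. Let $\rho$ be the least integer with $2nDp^{-\rho}<p^{-nk}$. We describe a
recursive procedure which, given $x\in\Z^j$, computes $I_j(x)$ with error at most
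$(n-j)Dp^{-\rho}$. For $j=n$ it evaluates $F(x)$.

Let $x\in\Z^{j-1}$ and $G(y)=P_j(x,y)$. This polynomial is nonzero, since its
leading coefficient is $g_j$. Call a disc $s+p^l\Z_p$ {\it free} if $G(s+p^lt)$
is a unit of $\Q_p\langle t\rangle$. This is tested by comparing the valuation of
the constant term with those of the other coefficients. A disc fails to be free
exactly when $G$ has a root $\alpha\in\bar\Q_p$ with $v(\alpha-s)\geq l$. Hence,
for each $l$, at most $D$ discs are not free.

Start with $\Z_p$, and cut each disc which is not free and has $l<\rho$ into $p$
smaller discs. This partitions $\Z_p$ into at most $pD\rho$ free discs and a
remainder of measure at most $Dp^{-\rho}$.

Cut each free disc into $p^{nM_0}$ discs of equal size. By (\ref{const.lem}),
applied to $\gamma(t)=(x,s+p^lt)$ for the points $s$ of the free disc, the
function $I_j(x,\cdot)$ is constant on each of them. Call the procedure at the
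least nonnegative integer of each small disc. Add up the results, weighted by the
measures of the discs. This approximates $I_{j-1}(x)$, and the error grows by at
most $Dp^{-\rho}$.

The final error is less than $p^{-nk}/2$. Since $p^{nk}I_0$ is an integer,
rounding gives $I_0$. The recursion has depth $n$ and each call makes at most
$pD\rho\,(p^4D^2)^n$ further calls. The sample points have $O(\rho+nM_0)$ digits
in base $p$. With (\ref{proj.lem}), this gives the stated bound.\qed

\begin{say}[Proof of (\ref{alg.thm})]
Form $F$ as in (\ref{one.say}), and let $L=nB^3+B(1+\lceil\log_2H\rceil)$. The
coefficient of $T^i$ in $Z(T)$ is the measure of $\{v(F)\geq ri\}$ minus that of
$\{v(F)\geq r(i+1)\}$. Compute these coefficients for $i\leq L$ by
(\ref{count.prop}).

By (\ref{deg.pf}), $Q(T)Z(T)$ is a polynomial of degree at most $L$. It is
therefore obtained by multiplying modulo $T^{L+1}$. A greatest common divisor
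with $Q(T)$ puts $Z(T)$ in lowest terms. Both $D$ and $B$ are $d^{2^{O(n)}}$, so
the running time is as claimed.\qed
\end{say}

\begin{cor}
Within the same time bound, one can decide whether the $f_i$ have a common zero
in $\Z_p^n$. One can also compute exactly the local density
$\lim_{k\to\infty}p^{-k(n-r)}N_k$, whenever this limit exists and is finite.
\end{cor}

Proof. By compactness, there is a common zero if and only if all the $N_k$ are
positive. This happens if and only if $Z(T)$ is not a polynomial. By Abel's
theorem, the density is the value of $(1-T)N(p^rT)$ at $T=1$.\qed

\section{The series of $p$-adic points}

\begin{defn}
For $f\in\Z[x,y]$, let $\tilde N_k$ be the cardinality of the image of
$\{(x,y)\in\Z_p^2:f(x,y)=0\}$ in $(\Z/p^k)^2$. The {\it Serre series} of $f$ is
$\tilde N(T)=\sum_{k\geq1}\tilde N_kT^k$.
\end{defn}

In the proof of (\ref{mon.thm}), different orbits of clusters contribute
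separate summands, so their ramification indices never have to be combined. In
$\tilde N(T)$, a residue class which lies on several branches is counted only
once. This brings in the common multiple of their indices.

\begin{say}[Proof of (\ref{serre.thm})]
Let $m$ be large and let $J_0$ be the set of primes $l\leq m$ other than $p$. Set
$$
f=\prod_{l\in J_0}\bigl(y^l-p^{l(m-l)}x^{l+1}\bigr).
$$
Its degree $d=\sum(l+1)$ satisfies $d\geq m$ and $d=o(m^2)$. Also
$\log_pH\leq md\leq d^2$. The zeros in $\Z_p^2$ of the $l$-th factor are the
points $(t^l,p^{m-l}t^{l+1})$ with $t\in\Z_p$. For $t\neq0$ they satisfy
\begin{equation}\tag{$**$}
v(y)-v(x)=m-l+v(x)/l,
\end{equation}
and the right hand side is strictly decreasing in $l$. We look for the poles of
$\tilde N(T)$ on the complex unit circle.

First consider the classes with $y\not\equiv0$ modulo $p^k$. By $(**)$, such a
class determines $l$ and $j=v(t)$. It also determines $t/p^j$ modulo $p$, and
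then modulo $p^{k-lj}$, because $l\neq p$. Conversely, these data determine the
class. So there are $(p-1)p^{k-lj-1}$ such classes for each $l$ and $j$ with
$m-l+(l+1)j<k$. Their contribution is
$$
\sum_{l\in J_0}\frac{(p-1)p^{m-l}T^{m-l+1}}{(1-pT)(1-pT^{l+1})},
$$
which has no pole on the unit circle. The class $(0,0)$ contributes $T/(1-T)$.

A class $(x,0)$ with $x\not\equiv0$ comes from the $l$-th factor exactly when $x$
is an $l$-th power and $k-v(x)\leq m-l+v(x)/l$. Let $J\subset J_0$ be nonempty,
$e$ the product of its elements and $l$ the largest of them. The class comes from
all the factors in $J$ exactly when $v(x)=ej$ for some $j$, the unit $x/p^{ej}$
is an $e$-th power modulo $p$, and
$$
1\leq k-ej\leq m-l+ej/l.
$$
For given $k$ and $j$ there are $\theta_Jp^{k-ej-1}$ such classes, where
$\theta_J=(p-1)/\gcd(e,p-1)$. Their generating function is
$$
A_J(T)=\frac{\theta_JT}{1-pT}
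\left(\frac1{1-T^e}-\frac{(pT)^{m-l}}{1-T^e(pT)^{e/l}}\right).
$$
Its poles on the unit circle are exactly the $e$-th roots of unity.

By inclusion and exclusion, the classes $(x,0)$ with $x\not\equiv0$ contribute
$\sum_J(-1)^{\#J-1}A_J(T)$. Let $e_0$ be the product of the elements of $J_0$. A
primitive $e_0$-th root of unity is a pole of $A_{J_0}$ and of no other term. So
$\tilde N(T)$ has at least
$$
\prod_{l\in J_0}(l-1)=\exp\bigl((1+o(1))m\bigr)
$$
poles, by the prime number theorem. Since $\sqrt d=o(m)$, this exceeds
$\exp(\sqrt d)$ for large $m$.\qed
\end{say}

\end{document}
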